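\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\AA}{\mathfrak{A}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
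\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\vac}{\mathrm{vac}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\CAR}{CAR}

\title[Super-KMS functionals for the free field]{Super-KMS Functionals for the Supersymmetric Free Field Net: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Hillier's theorem on super-KMS functionals for the supersymmetric free field net with $d$ components. The functional is written locally as a Gaussian mixture of coherent states composed with the exponential of a bounded operator. This makes local normality immediate, improves the local norm bound, and gives supersymmetry on a larger domain. Existence holds for all $d$, and uniqueness holds as originally stated for $d=1$. For $d\ge2$ the original uniqueness assertion is false. We show that the functionals in question are parametrized by the real antisymmetric $d\times d$ matrices, and that Hillier's is the only $\mathrm{O}(d)$-invariant one.
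\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The KMS condition describes thermal equilibrium in infinite quantum systems \cite{BR}. Its graded version, the super-KMS condition, was introduced as a source of entire cyclic cocycles \cite{JLW,Kas}. Buchholz and Longo showed that for translations of an infinitely extended system it has no bounded supersymmetric solutions \cite{BL}. Buchholz and Grundling then constructed an unbounded but locally bounded solution for the chiral supersymmetric free field, in a C*-algebraic setting \cite{BG}.

Hillier brought this example into the theory of nets of von Neumann algebras. His main theorem \cite[Th.3.6]{Hil} asserts that the product of the bosonic geometric KMS state and the fermionic functional of \cite{BG} is a locally normal, local-exponentially bounded super-KMS functional, and that it is the only one within a regular class. It provides the basic example for the cocycles in \cite{Hil2}.

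His proof, the only one we know of, has several ingredients. The trace-class, growth and norm estimates are imported from \cite[Sec.5]{BG}. Local normality is deduced from Araki's quasi-equivalence criterion \cite{Ara} and the Powers--St{\o}rmer inequality, through a spectral truncation of the covariance and a comparison on a commutative subalgebra. The superderivation is obtained from local supercharges in the super-Virasoro algebra, and uniqueness uses the analysis of \cite{RST}. Three questions suggest themselves:
\begin{itemize}
\item[(1)] Is there a formula for the functional from which local normality and the norm bound can be read off?
\item[(2)] Can supersymmetry be checked on products of Fermi fields and a single Weyl operator, without resolvents or smearing?
\item[(3)] How far does the super-KMS condition determine the functional?
\end{itemize}
We answer them without using any of the ingredients just listed.

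Section \ref{sec:gen} recalls the definitions and contains the observation behind (1). The graded commutator $\partial_u$ with a Fermi field is a \emph{bounded} normal map. A quasi-free functional can therefore be composed with $\rme^\Delta$, where $\Delta$ is a norm-convergent integral of maps $\partial_v\partial_u$, and this adds a prescribed form to its two-point function. Positivity plays no role.

Section \ref{sec:FF} proves the theorem. Locally the functional is $\sigma\circ\rme^\Delta$, with $\sigma$ a Gaussian average of coherent states. The same formula shows that it has finite energy. Its composition with the superderivation is then again normal, which answers (2). The answer to (3) comes from Liouville's theorem and a first-order differential equation. It also corrects the original statement: for $d\ge2$ a term supported at zero momentum can be added to the fermionic two-point function, so uniqueness fails. Theorem \ref{th:main} gives the complete list of solutions.

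In Appendix \ref{sec:Araki} we obtain Hillier's generalization of Araki's criterion in a few lines, with a norm estimate. Appendix \ref{sec:proofs} contains the proofs of two elementary lemmas.

Several of the ideas have a history. The two-point functions, the treatment of resolvents by Laplace transform and the Wick cancellation behind supersymmetry are from \cite{BG}. Writing Gaussian convolution as the exponential of a Laplacian is standard in Grassmann calculus \cite{Sal}. The closest precedent we know for Lemma \ref{lem:shift} is due to Bittel, Mele, Eisert and Leone \cite{BMEL}. They express the derivative of a fermionic Gaussian state on finitely many modes as a double graded commutator, and deduce trace-norm bounds. Thermal states as mixtures of coherent states go back to Glauber \cite{Gla}, and the Fock space supercharge is of the type studied by Arai \cite{Arai}. Lemma \ref{lem:Meisters} is due to Meisters \cite{Mei}, and the last step of the uniqueness proof is a form of Stein's characterization of the Gaussian law \cite{Ste}.

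\section{General aspects of super-KMS functionals}\label{sec:gen}

\subsection*{Preliminaries and notation}

We denote by $\I$ the set of bounded nonempty open intervals of $\R$, and put $|I|=\sup_{x\in I}|x|$ and $\T=\{z\in\C:0\le\Im z\le1\}$. Hilbert spaces are separable, algebras are unital, and scalar products are linear in the second variable.

We consider a net $(\A(I))_{I\in\I}$ of von Neumann algebras on a Hilbert space $\H$, with grading $\gamma=\Ad\hat\Gamma$ and translations $\alpha_t=\Ad\rme^{\rmi tP}$. We write $\A_c=\bigcup_I\A(I)$, and $\AA$ for its norm closure. In addition we are given a superderivation $\delta$, with domain and range in $\A_c$, so that $\delta(xy)=\delta(x)y+\gamma(x)\delta(y)$. The only example we need is described in Section \ref{sec:FF}.

\subsection*{Super-KMS functionals}

\begin{definition}[{\cite[Def.2.1]{Hil}}]
A linear functional $\psi$ on a *-subalgebra $\dom(\psi)\subset\AA$ is an \emph{sKMS functional} if the following hold.
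\begin{itemize}
\item[$(S_0)$] $\psi$ is hermitian, its domain is invariant under $\alpha$ and $\gamma$, and $\dom(\psi)\cap\A(I)$ is $\sigma$-weakly dense in $\A(I)$ for all $I$.
\item[$(S_1)$] The restriction of $\psi$ to $\dom(\psi)\cap\A(I)$ has a normal extension $\psi_I$ to $\A(I)$.
\item[$(S_2)$] For $x,y\in\dom(\psi)$, the function $t\mapsto\psi(x\alpha_t(y))$ has a continuous, polynomially bounded extension to $\T$, analytic in the interior, whose value at $t+\rmi$ is $\psi(\alpha_t(y)\gamma(x))$.
\item[$(S_3)$] $\psi(\unit)=1$.
\item[$(S_4)$] $\psi(\delta(x))=0$ for $x\in\dom(\delta)$.
\item[$(S_5)$] $\psi(x\delta^2(y)z)=-\rmi\frac{\rmd}{\rmd t}\psi(x\alpha_t(y)z)|_{t=0}$ for $x,z\in\dom(\psi)\cap\A_c$ and $y\in\dom(\delta^2)$.
\item[$(S_6)$] $\|\psi_I\|\le C_1\rme^{C_2|I|^2}$ with constants independent of $I$.
\end{itemize}
In $(S_4)$ and $(S_5)$, $\psi$ is evaluated on $\A_c$ by means of the extensions $\psi_I$.
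\end{definition}

\subsection*{Shifting a two-point function}

Let $V$ be a real Hilbert space. Let $f\mapsto F(f)$ be a linear map from $V$ to the odd selfadjoint operators in $B(\H)$, with $F(f)F(g)+F(g)F(f)=(f,g)\unit$. Then $\|F(f)\|=\|f\|/\sqrt2$. A normalized functional $\phi$ on the polynomials in $F(f)$, with $f$ in some subspace of $V$, is \emph{quasi-free with two-point function} $\vartheta$ if it obeys Wick's rule. This means that $\phi(F(f_1)\cdots F(f_n))$ vanishes for odd $n$, and for even $n$ is the Pfaffian of the antisymmetric matrix with entries $\vartheta(f_j,f_k)$, $j<k$.

For $u\in V$ define
\[
\partial_u x=F(u)x-\gamma(x)F(u),\qquad x\in B(\H).
\]
This is a normal map of norm at most $\sqrt2\|u\|$. It obeys the graded Leibniz rule, and $\partial_uF(f)=(u,f)\unit$.

\begin{lemma}\label{lem:shift}
Let $u_\lambda,v_\lambda\in V$ be measurable families on a $\sigma$-finite measure space, with $N=\int\|u_\lambda\|\|v_\lambda\|\,\rmd\lambda<\infty$. Put
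\[
\Delta=\rmi\int\partial_{v_\lambda}\partial_{u_\lambda}\,\rmd\lambda,\qquad
\tau(f,g)=\rmi\int\big((u_\lambda,f)(v_\lambda,g)-(v_\lambda,f)(u_\lambda,g)\big)\,\rmd\lambda .
\]
Then $\Delta$ is a normal map on $B(\H)$ with $\|\Delta\|\le2N$. If a normal functional $\omega$ is quasi-free with two-point function $\vartheta$, then $\omega\circ\rme^\Delta$ is normal and quasi-free with two-point function $\vartheta+\tau$.
\end{lemma}

\begin{proof}
The integral for $\Delta$ and the series for $\rme^\Delta$ converge in norm, and norm limits of normal maps are normal. By the Leibniz rule,
\[
\Delta\big(F(f_1)\cdots F(f_n)\big)=\sum_{j<k}(-1)^{j+k-1}\tau(f_j,f_k)\prod_{l\ne j,k}F(f_l).
\]
Hence $\Delta^m/m!$ contracts each set of $m$ disjoint pairs exactly once, with weights $\tau$ and with the sign of the permutation which brings these pairs to the front. The functional $\omega$ contracts the remaining factors with weights $\vartheta$. Summing over $m$ gives the signed sum over all complete pairings, each pair being weighted by either $\vartheta$ or $\tau$. This is the Pfaffian for $\vartheta+\tau$.
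\end{proof}

\section{Model analysis: the supersymmetric free field}\label{sec:FF}

\subsection*{The net}

Fix $d\ge1$. The spaces $L^2$, $H^1$ (Sobolev), $\S$ (Schwartz) and $\Cc$ consist of $\R^d$-valued functions on $\R$, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$. We put $f_t=f(\cdot-t)$ and $\hat f(p)=(2\pi)^{-1/2}\int f(x)\rme^{\rmi px}\rmd x$.

Let $\H=\H_\B\otimes\H_\F$ be the product of the symmetric and antisymmetric Fock spaces over $\hh=L^2(\R_+,\C^d)$, with creation operators $a^*$ and $b^*$ respectively. Let $\Omega$ be the vacuum and $\omega=\langle\Omega,\cdot\,\Omega\rangle$. The grading $\hat\Gamma$ is the parity of the fermion number, and $P$ is the second quantization of multiplication by $p$. The selfadjoint fields are
\[
J(f)=a^*(\sqrt p\hat f)+a(\sqrt p\hat f)\quad(f\in H^1),\qquad
F(f)=b^*(\hat f)+b(\hat f)\quad(f\in L^2).
\]
The operators $F(f)$ are as in Section \ref{sec:gen}, and on them $\omega$ is quasi-free with two-point function $\theta_\vac(f,g)=\int_0^\infty\overline{\hat f}\cdot\hat g\,\rmd p$. The Weyl operators $W(f)=\rme^{\rmi J(f)}$ satisfy
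\begin{equation}\label{eq:Weyl}
W(f)W(g)=\rme^{-\frac\rmi2(f,g')}W(f+g),\qquad
\omega(W(f))=\exp\Big(-\frac12\int_0^\infty p|\hat f|^2\,\rmd p\Big).
\end{equation}
Translations act by $f\mapsto f_t$. We also use the resolvents
\begin{equation}\label{eq:Laplace}
R(f)=(J(f)+\rmi)^{-1}=-\rmi\int_0^\infty\rme^{-t}W(tf)\,\rmd t,\qquad R(f)^*=-R(-f).
\end{equation}

The von Neumann algebra $\A(I)=\B(I)\otimes\F(I)$ is generated by the $W(f)$ and $F(f)$ with $f\in\Cc$ supported in $I$. Thus the products
\begin{equation}\label{eq:total}
F(f_1)\cdots F(f_n)W(g),\qquad f_j,g\in\Cc\text{ supported in }I,\quad n\ge0,
\end{equation}
span a $\sigma$-weakly dense subspace of $\A(I)$. As in \cite{Hil}, we define three *-algebras by their generators:
\[
\BB_0:\ W(f),\,R(f)\ \ (f\in\Cc);\qquad
\FF_0:\ F(f)\ \ (f\in\S);\qquad
\AA_0:\ W(f),\,F(f)R(f)\ \ (f\in\Cc).
\]

\subsection*{The superderivation}

The following Fock space facts are standard. A proof is included in Appendix \ref{sec:proofs}.

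\begin{lemma}\label{lem:Q}
There is an odd selfadjoint operator $Q$ with $Q\Omega=0$ and $Q^2=P$, which has the following properties. Let $\H_Q$ be its domain with the graph norm $\|\cdot\|_Q$, and let $f\in H^1$. Then $F(f)$ and $W(f)$ preserve $\H_Q$, the field $J(f)$ is defined on $\H_Q$, and on this space
\begin{gather}
QF(f)+F(f)Q=J(f),\qquad QW(f)-W(f)Q=-F(f')W(f),\label{eq:Qrel}\\
\|J(f)\Psi\|+\|F(f)\Psi\|_Q\le C\|f\|_{H^1}\|\Psi\|_Q.\label{eq:Qbound}
\end{gather}
\end{lemma}

For $x,y\in B(\H)$ we write $\delta_Q(x)=y$ if
\begin{equation}\label{eq:deltaQ}
\langle Q\Phi,x\Psi\rangle-\langle\Phi,\gamma(x)Q\Psi\rangle=\langle\Phi,y\Psi\rangle,\qquad\Phi,\Psi\in\H_Q.
\end{equation}
Equivalently, $x$ preserves $\H_Q$ and $Qx-\gamma(x)Q=y$ there. So $\delta_Q$ is a $\sigma$-weakly closed superderivation on a *-algebra. It commutes with $\alpha$ and anticommutes with $\gamma$. Using \eqref{eq:deltaQ} once for $x$ and once for $\gamma(x)$ gives, for $x\in\dom(\delta_Q)$ and $\Phi,\Psi\in\dom(P)$,
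\begin{equation}\label{eq:square}
\langle Q\Phi,\delta_Q(x)\Psi\rangle-\langle\Phi,\gamma(\delta_Q(x))Q\Psi\rangle
=\langle P\Phi,x\Psi\rangle-\langle\Phi,xP\Psi\rangle .
\end{equation}

By \eqref{eq:Laplace} and \eqref{eq:Qrel} we have $\delta_Q(R(f))=-\rmi F(f')R(f)^2$. It follows that $\AA_0\subset\dom(\delta_Q)$, with\footnote{The last term is printed with the opposite sign in \cite{Hil}. The sign given here is forced by the Leibniz rule and the relations $\delta(F(f))=J(f)$, $\delta(J(f))=\rmi F(f')$ stated there.}
\begin{equation}\label{eq:gens}
\begin{aligned}
\delta_Q(W(f))&=-F(f')W(f),\\
\delta_Q(F(f)R(f))&=\unit-\rmi R(f)+\rmi F(f)F(f')R(f)^2 .
\end{aligned}
\end{equation}
For $x\in\AA_0$ and a scalar test function $h$ of compact support, put $x_h=\int\alpha_t(x)h(t)\,\rmd t$. Closedness of $\delta_Q$ and \eqref{eq:square} give
\begin{equation}\label{eq:smeared}
\delta_Q(x_h)=(\delta_Qx)_h,\qquad \delta_Q\big((\delta_Qx)_h\big)=\rmi x_{h'}.
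\end{equation}

The superderivation of \cite{Hil} is obtained by prescribing the values \eqref{eq:gens} and \eqref{eq:smeared} on the *-algebra generated by the elements $x_h$ and $(\delta_Qx)_h$, and taking the $\sigma$-weak closure interval by interval. (There these values are realized by local supercharges, but the closure depends only on the values.) It is therefore a restriction of $\delta_Q$. Letting $h$ tend to the Dirac measure shows that its domain contains $\AA_0$. We need nothing else about it, so we adopt the following convention.

\medskip
\noindent\textbf{Convention.} $\delta$ is any restriction of $\delta_Q$ whose domain contains $\AA_0$ and whose domain and range lie in $\A_c$.

\subsection*{The functionals}

For $f,g\in\S$ and a real antisymmetric $d\times d$ matrix $M$, let
\begin{gather*}
\theta(f,g)=\mathrm{p.v.}\!\int_\R\frac{\overline{\hat f(p)}\cdot\hat g(p)}{1-\rme^{-p}}\,\rmd p,\qquad
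\theta_M(f,g)=\theta(f,g)+\rmi\Big(\int f\Big)\cdot M\Big(\int g\Big),\\
\kappa(f,g)=\int_\R\frac{p\,\overline{\hat f(p)}\cdot\hat g(p)}{1-\rme^{-p}}\,\rmd p .
\end{gather*}
These forms are continuous on $\S$. Since $\int g'=0$, we have
\begin{equation}\label{eq:susy}
\kappa(f,g)=\rmi\,\theta_M(f,g')\qquad\text{for every }M.
\end{equation}

The \emph{geometric KMS state} $\phi_\B$ is the vacuum composed with the local action of the map $x\mapsto\rme^{2\pi x}$ \cite{CLTW1,CLTW2}. This map turns the vacuum kernel $-\frac1{2\pi}(y-x+\rmi0)^{-2}$ of the current into $-\frac\pi2\sinh^{-2}\pi(y-x+\rmi0)$, which is the kernel of $\kappa$. So $\phi_\B$ is the locally normal state with $\phi_\B(W(f))=\rme^{-\kappa(f,f)/2}$. We use only this description. By \eqref{eq:Weyl},
\begin{equation}\label{eq:phiB}
\phi_\B(W(f)W(g))=\phi_\B(W(f))\,\phi_\B(W(g))\,\rme^{-\kappa(f,g)}.
\end{equation}

Following \cite{Hil}, a functional $\psi$ on the algebraic tensor product $\BB_0\odot\FF_0$ is \emph{$\delta$-regular} if it is a product $\psi_\B\otimes\psi_\F$ of quasi-free functionals and $t\mapsto\psi(W(t_1f_1)\cdots W(t_nf_n))$ is analytic on $\R^n$ for all $f_j\in\Cc$.

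The uniqueness proof needs the following lemma. Its short proof is also in Appendix \ref{sec:proofs}.

\begin{lemma}[Meisters]\label{lem:Meisters}
A translation-invariant linear form on $\S$, continuous or not, vanishes on every $g$ with $\int g=0$.
\end{lemma}

\begin{theorem}\label{th:main}
Let $d\ge1$.
\begin{itemize}
\item[$(1)$] For every real antisymmetric $d\times d$ matrix $M$ there is a quasi-free functional $\phi_M$ on $\FF_0$ with two-point function $\theta_M$. The product $\psi_M=\phi_\B\otimes\phi_M$ on $\BB_0\odot\FF_0$ is $\delta$-regular and satisfies $(S_0)$--$(S_6)$. Moreover, with $C$ depending only on $d$ and $M$,
\[
\|(\psi_M)_I\|\le\exp\big(C|I|\log(2+|I|)\big),\qquad I\in\I.
\]
\item[$(2)$] Every $\delta$-regular sKMS functional with domain $\BB_0\odot\FF_0$ equals $\psi_M$ for exactly one $M$.
\end{itemize}
In particular, for $d=1$ the only such functional is Hillier's functional $\psi_0$. For general $d$, $\psi_0$ is the only one which is invariant under the action of $\mathrm O(d)$ on test functions.
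\end{theorem}

\begin{proof}
We begin with existence. Let $\E$ be the space of functionals on $B(\H)$ of the form
\begin{equation}\label{eq:E}
\rho=\sum_k\langle\Phi_k,\cdot\,\Psi_k\rangle,\qquad\sum_k\|\Phi_k\|_Q\|\Psi_k\|_Q<\infty,
\end{equation}
normed by the infimum of the latter sums. This norm dominates the functional norm, and absolutely convergent series converge in $\E$. So $\E$ is a Banach space of normal functionals.

Fix a smooth scalar function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $r>0$ put $\chi_r=\chi(\cdot/r)$ and
\[
c_{p,j}(x)=\chi_r(x)\cos(px)\,e_j,\qquad s_{p,j}(x)=\chi_r(x)\sin(px)\,e_j,\qquad p\ge0,
\]
where $e_1,\dots,e_d$ is the standard basis of $\R^d$. For fixed $r$,
\begin{equation}\label{eq:H1}
\|c_{p,j}-c_{0,j}\|_{H^1}+\|s_{p,j}\|_{H^1}\le C_r\,p .
\end{equation}

\smallskip
(1) \emph{The bosonic part.} By \eqref{eq:H1}, the quadratic form
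\[
q(\ell)=\sum_j\int_0^\infty\big(\ell(c_{p,j}-c_{0,j})^2+\ell(s_{p,j})^2\big)\frac{\rmd p}{\pi p(\rme^p-1)}
\]
on the dual of $H^1$ has finite trace. It is therefore the covariance of a centred Gaussian probability measure $\mu$ on $H^1$ with finite second moment. By \eqref{eq:Qrel}, $QW(\xi)\Omega=-F(\xi')W(\xi)\Omega$. So $\xi\mapsto W(\xi)\Omega$ is continuous from $H^1$ to $\H_Q$, and $\|W(\xi)\Omega\|_Q^2=1+\frac12\|\xi'\|^2$. Hence the integral
\[
\sigma_r=\int\langle W(\xi)\Omega,\cdot\,W(\xi)\Omega\rangle\,\rmd\mu(\xi)
\]
converges in $\E$. It is the product of a state on $B(\H_\B)$ and the fermionic vacuum.

Let $g\in\Cc$ be supported in $(-r,r)$, and put $\ell(\xi)=(\xi,g')$. Then $W(\xi)^*W(g)W(\xi)=\rme^{\rmi\ell(\xi)}W(g)$ by \eqref{eq:Weyl}, and $q(\ell)=\int_0^\infty\frac{2p}{\rme^p-1}|\hat g|^2\rmd p$. Therefore
\[
\sigma_r(W(g))=\exp\Big(-\frac12\int_0^\infty p\Big(1+\frac2{\rme^p-1}\Big)|\hat g|^2\,\rmd p\Big)=\rme^{-\kappa(g,g)/2}.
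\]
Thus $\sigma_r=\phi_\B$ on $\B((-r,r))$.

\smallskip
(2) \emph{The fermionic part, local normality and the norm bound.} Define
\begin{equation}\label{eq:rho}
\begin{gathered}
\Delta_r=\frac\rmi\pi\sum_j\int_0^\infty\partial_{s_{p,j}}\partial_{c_{p,j}}\frac{\rmd p}{\rme^p-1}
+\rmi\sum_{j<k}M_{jk}\,\partial_{c_{0,k}}\partial_{c_{0,j}},\\
\rho_r=\sigma_r\circ\rme^{\Delta_r}.
\end{gathered}
\end{equation}
We have $\|c_{p,j}\|\le2\sqrt r$ and $\|s_{p,j}\|\le2\sqrt r\min(1,2rp)$, while
\[
\int_0^\infty\frac{\min(1,2rp)}{\rme^p-1}\,\rmd p\le1+\log(1+2r).
\]
So Lemma \ref{lem:shift} applies, and $\rho_r$ is normal with
\begin{equation}\label{eq:norm}
\|\rho_r\|\le\rme^{\|\Delta_r\|}\le\exp\big(Cr\log(2+r)\big).
\end{equation}
By \eqref{eq:Qbound}, the map $\rho\mapsto\rho\circ\partial_u$ acts on $\E$ with norm at most $2C\|u\|_{H^1}$. By \eqref{eq:H1}, the integral in \eqref{eq:rho} then converges also in the operator norm of $\E$. Hence $\rho_r\in\E$.

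To identify $\rho_r$, write $w=\overline{\hat f}\cdot\hat g$. Since $w(-p)=\overline{w(p)}$,
\[
\theta(f,g)-\theta_\vac(f,g)=\int_0^\infty\frac{w(p)-\overline{w(p)}}{\rme^p-1}\,\rmd p .
\]
Splitting $\rme^{\rmi px}$ into cosine and sine shows that the form $\tau$ attached to $\Delta_r$ by Lemma \ref{lem:shift} is $(\theta_M-\theta_\vac)(\chi_rf,\chi_rg)$. For $x\in\BB_0$ and $y\in\FF_0$ we have $\partial_u(xy)=x\,\partial_uy$, so
\[
\rho_r(xy)=\sigma_r(x)\,\omega(\rme^{\Delta_r}y).
\]
The first factor is $\phi_\B(x)$ for large $r$. The second is quasi-free in $y$, and its two-point function tends to $\theta_M$ as $r\to\infty$, because $\chi_rf\to f$ in $\S$. This shows that $\phi_M$ exists and that
\[
\psi_M=\lim_{r\to\infty}\rho_r\qquad\text{pointwise on }\BB_0\odot\FF_0 .
\]

For $r\ge|I|$ the functional $\rho_r$ agrees with $\psi_M$ on the products \eqref{eq:total}. By normality, its restriction to $\A(I)$ does not depend on such $r$. Consequently $\psi_M=\rho_{|I|}$ on all of $\dom(\psi_M)\cap\A(I)$. This proves $(S_1)$. Together with \eqref{eq:norm} it proves the norm bound, and hence $(S_6)$.

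Property $(S_3)$ is clear. Hermiticity follows from $\overline{\theta_M(f,g)}=\theta_M(g,f)$, and the rest of $(S_0)$ from the choice of generators. The functions in the definition of $\delta$-regularity are exponentials of quadratic polynomials, so $\psi_M$ is $\delta$-regular. Their derivatives are polynomially bounded, so by \eqref{eq:Laplace} they stay smooth when resolvents are inserted. Thus the derivatives used in \cite{Hil} to extend $\psi_M$ to polynomials in the fields exist.

\smallskip
(3) \emph{The sKMS property.} It suffices to treat the two tensor factors separately. Keep $w=\overline{\hat f}\cdot\hat g$. The function $t\mapsto\theta(f,g_t)$ extends to $\T$ as
\[
\int_0^\infty\frac{\rme^{\rmi pz}w(p)-\rme^{\rmi p(\rmi-z)}\overline{w(p)}}{1-\rme^{-p}}\,\rmd p .
\]
Both exponentials have modulus at most $1$ on $\T$. As $w(0)$ is real, the numerator is $O((1+|z|)p)$ near $p=0$. So the extension is continuous, analytic in the interior, and $O(1+|z|)$. Exchanging $f$ with $g$ and $z$ with $\rmi-z$ changes its sign, so its value at $t+\rmi$ is $-\theta(g_t,f)$. The same holds for $\theta_M$, because the added term is independent of $t$ and antisymmetric.

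Let $x$ and $y$ be products of $m$ and $n$ Fermi fields. We may assume that $m+n$ is even. In the Pfaffian for $\phi_M(x\alpha_t(y))$, only the entries linking $x$ to $y$ depend on $t$, and we continue them as above. At $t+\rmi$ the matrix becomes that of $\alpha_t(y)x$ with its two blocks of indices exchanged. The exchange multiplies the Pfaffian by $(-1)^{mn}=(-1)^m$, so the value is $\phi_M(\alpha_t(y)\gamma(x))$.

For bosons, $\kappa(f,g_t)$ has the bounded extension $\int_\R p\,\rme^{\rmi pz}w(p)(1-\rme^{-p})^{-1}\rmd p$, which equals $\kappa(g_t,f)$ at $t+\rmi$. By \eqref{eq:phiB}, $\phi_\B(W(f)\alpha_t(W(g)))$ has a bounded extension with the required boundary values. By the three-line theorem its modulus is at most $1$. By \eqref{eq:Weyl} and \eqref{eq:Laplace}, each element of $\BB_0$ is an integral of operators $W(t_1f_1+\dots+t_nf_n)$ against a finite complex measure on $\R^n$. Integrating the extensions gives $(S_2)$ on $\BB_0$.

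\smallskip
(4) \emph{Supersymmetry.} Fix $I$ and $r\ge|I|$. Write $\rho_r$ in the form \eqref{eq:E}, and put
\[
\rho'(x)=\sum_k\big(\langle Q\Phi_k,x\Psi_k\rangle-\langle\Phi_k,\gamma(x)Q\Psi_k\rangle\big),\qquad x\in B(\H).
\]
This is a \emph{normal} functional, and it equals $\rho_r\circ\delta_Q$ on $\dom(\delta_Q)$. For $(S_4)$ it is therefore enough to show that $\rho'$ vanishes on the products \eqref{eq:total}.

Let $x=XW(g)$ with $X=F(f_1)\cdots F(f_n)$, and let $X_j$ be $X$ without its $j$-th factor. By \eqref{eq:Qrel}, on $\H_Q$,
\[
Qx-\gamma(x)Q=\sum_j(-1)^{j-1}X_jJ(f_j)W(g)-(-1)^nXF(g')W(g).
\]
Lemma \ref{lem:Q} gives $\|J(f_j)W(g)\Psi\|\le C\|\Psi\|_Q$, which allows termwise differentiation in \eqref{eq:E}. Using \eqref{eq:phiB} and \eqref{eq:susy}, we get
\begin{align*}
\sum_k\langle\Phi_k,X_jJ(f_j)W(g)\Psi_k\rangle
&=-\rmi\frac\rmd{\rmd t}\rho_r\big(X_jW(tf_j)W(g)\big)\Big|_{t=0}\\
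&=-\theta_M(f_j,g')\,\phi_M(X_j)\,\phi_\B(W(g)).
\end{align*}
Hence
\[
\rho'(x)=-\phi_\B(W(g))\Big(\sum_j(-1)^{j-1}\theta_M(f_j,g')\phi_M(X_j)+(-1)^n\phi_M(XF(g'))\Big).
\]
For even $n$ every term in the bracket is zero. For odd $n$ the sum over $j$ is the Wick expansion of $\phi_M(XF(g'))$ along its last factor, so the bracket vanishes again. This proves $(S_4)$.

For $y\in\dom(\delta^2)$, equation \eqref{eq:square} says that $\delta^2(y)=Py-yP$ as forms on $\dom(P)$. Thus $\alpha_t(y)-y=\rmi\int_0^t\alpha_s(\delta^2(y))\,\rmd s$, and $(S_5)$ follows from local normality. Part (1) of the theorem is proved.

\smallskip
We turn to uniqueness. Let $\psi=\psi_\B\otimes\psi_\F$ be a $\delta$-regular sKMS functional, with both factors normalized.

\smallskip
(5) \emph{The fermionic factor.} Put $\eta(f,g)=\psi_\F(F(f)F(g))-\theta(f,g)$ for $f,g\in\S$. By the anticommutation relations $\eta$ is antisymmetric, and by hermiticity it is purely imaginary. By $(S_2)$ for $\psi$ and $\psi_0$, the function $t\mapsto\eta(f,g_t)$ has a polynomially bounded extension to $\T$ whose value at $t+\rmi$ is $-\eta(g_t,f)=\eta(f,g_t)$. By Morera's theorem it continues to an entire function of period $\rmi$ and polynomial growth. Such a function is constant.

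So $\eta(f,\cdot)$ is translation-invariant. By Lemma \ref{lem:Meisters} and antisymmetry, $\eta(f,g)$ depends only on $\int f$ and $\int g$. It thus equals $\rmi(\int f)\cdot M(\int g)$ for a unique real antisymmetric $M$. Since $\psi_\F$ is quasi-free, $\psi_\F=\phi_M$.

\smallskip
(6) \emph{The bosonic factor.} Fix $f\in\Cc$ and put $k(s)=\psi_\B(W(sf))$. This function is differentiable by $\delta$-regularity and bounded by $(S_1)$. Apply $(S_4)$ to $F(\eps f)R(\eps f)W(sf)\in\AA_0$ and divide by $\eps>0$. By \eqref{eq:gens}, \eqref{eq:Laplace} and local normality,
\[
\int_0^\infty\rme^{-t}\,\frac{k(s+\eps t)-k(s)}\eps\,\rmd t
=\theta_M(f,f')\,\psi_\B\Big(\big(\rmi\eps R(\eps f)^2+sR(\eps f)\big)W(sf)\Big).
\]
Let $\eps\to0$. On the left, dominated convergence applies, since $|k(s+t)-k(s)|\le C_s|t|$ for all $t$. On the right, $R(\eps f)\to-\rmi\unit$ strongly and boundedly. With \eqref{eq:susy} we obtain
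\[
k'(s)=-\kappa(f,f)\,s\,k(s),\qquad k(0)=1 .
\]
Hence $\psi_\B(W(f))=\rme^{-\kappa(f,f)/2}$, and local normality gives $\psi_\B=\phi_\B$ on $\BB_0$. So $\psi=\psi_M$.

Finally, an antisymmetric matrix is zero if $d=1$, or if it commutes with $\mathrm O(d)$.
\end{proof}

\begin{remark}
(1) For $d\ge2$ and $M\ne0$, the functional $\psi_M$ is a counterexample to the uniqueness assertion of \cite[Th.3.6]{Hil}, and $\phi_M$ to that of \cite[Th.3.2]{Hil}. The argument there inverts an operator whose symbol $\cosh p-1$ vanishes at $p=0$, which is where $\theta_M-\theta$ is supported.

(2) Step (4) proves $(S_4)$ and $(S_5)$ for the largest $\delta$ allowed by our convention. Steps (5) and (6) use $(S_4)$ only on $\AA_0$, and they use neither $(S_5)$, nor $(S_6)$, nor the quasi-freeness of $\psi_\B$.
\end{remark}

\appendix

\section{The generalized Araki criterion}\label{sec:Araki}

The following statement is not needed above. Apart from the estimate it is \cite[Th.A.3]{Hil}, the main technical result of that paper. Let $\K$ be a complex Hilbert space with an antiunitary involution $\Gamma$. For a bounded selfadjoint $S$ with $S+\Gamma S\Gamma=\unit$, let $\phi_S$ be the quasi-free functional on the polynomials in $\CAR(\K,\Gamma)$ with $\phi_S(F(f)^*F(g))=\langle f,Sg\rangle$.

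\begin{theorem}
Let $S$ and $S+T$ be two such operators, with $0\le S\le\unit$ and $T$ of trace class. Then $\phi_{S+T}$ is bounded and normal in the GNS representation of $\phi_S$, and $\|\phi_{S+T}-\phi_S\|\le\rme^{\|T\|_1}-1$.
\end{theorem}

\begin{proof}
The operator $\rmi T$ is real and antisymmetric on $V=\{f\in\K:\Gamma f=f\}$. Its normal form gives orthonormal vectors $u_k,v_k\in V$ and numbers $\lambda_k>0$ with $2\sum_k\lambda_k=\|T\|_1$ and
\[
\langle f,Tg\rangle=\rmi\sum_k\lambda_k\big((u_k,f)(v_k,g)-(v_k,f)(u_k,g)\big),\qquad f,g\in V.
\]
The state $\phi_S$ is even, so the grading is implemented in its GNS representation. There Lemma \ref{lem:shift} gives $\phi_{S+T}=\phi_S\circ\rme^\Delta$ with $\|\Delta\|\le\|T\|_1$.
\end{proof}

\section{Two auxiliary proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Let $\D$ be the span of the vectors obtained from $\Omega$ by finitely many operators $a^*(u)$, $b^*(u)$ with $u,\sqrt p\,u\in\hh$. On $\D$ consider the symmetric odd operator
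\[
Q=\int_0^\infty\sqrt p\,\big(a^*(p)\cdot b(p)+b^*(p)\cdot a(p)\big)\,\rmd p .
\]
It is determined by $Q\Omega=0$ and
\[
Qa^*(u)-a^*(u)Q=b^*(\sqrt p\,u),\qquad Qb^*(u)+b^*(u)Q=a^*(\sqrt p\,u).
\]
The vectors built from functions $u$ of bounded support span a dense invariant subspace. On it these relations give $Q^2=P$, and it consists of analytic vectors. So $Q$ is essentially selfadjoint on $\D$, and its closure satisfies $Q^2=P$.

For $f\in H^1$, the fields $F(f)$ and $J(f)$ preserve $\D$. The relations above, their adjoints and $\widehat{f'}=-\rmi p\hat f$ give, on $\D$,
\[
QF(f)+F(f)Q=J(f),\qquad QJ(f)-J(f)Q=\rmi F(f').
\]
By the Cauchy--Schwarz inequality, $\|a(\sqrt p\,u)\Psi\|\le\|u\|\|P^{1/2}\Psi\|$. Also $\|a^*(u)\Psi\|\le\|a(u)\Psi\|+\|u\|\|\Psi\|$. These prove the bound on $J(f)$ in \eqref{eq:Qbound}, and $QF(f)=J(f)-F(f)Q$ then proves the bound on $F(f)$. Since $\D$ is a core for $Q$, both bounds and the first relation in \eqref{eq:Qrel} extend to $\H_Q$.

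For $\Phi,\Psi\in\D$ and $n\ge1$, induction gives
\[
\langle Q\Phi,J(f)^n\Psi\rangle-\langle\Phi,J(f)^nQ\Psi\rangle=\rmi n\langle\Phi,F(f')J(f)^{n-1}\Psi\rangle .
\]
Finite-particle vectors are entire for $J(f)$, so we may multiply by $\rmi^n/n!$ and sum. This gives the second relation in \eqref{eq:Qrel} as an identity of forms on $\D$, and hence on $\H_Q$. As $Q$ is selfadjoint, $W(f)$ preserves $\H_Q$ and the relation holds there as an operator identity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Meisters}]
Put $D(p)=|1-\rme^{\rmi p}|^2+|1-\rme^{\rmi\sqrt2p}|^2$. Its only real zero is a double zero at $p=0$. For integers $m\ne0$ and $n$ we have $|2m^2-n^2|\ge1$, whence $|\sqrt2m-n|\ge c/|m|$. It follows that $D(p)\ge c'p^{-2}$ for $|p|\ge1$. So all derivatives of $1/D$ are polynomially bounded there. If $g\in\S$ and $\hat g(0)=0$, the formulas
\[
\hat u=(1-\rme^{-\rmi p})\,\hat g/D,\qquad\hat v=(1-\rme^{-\rmi\sqrt2p})\,\hat g/D
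\]
therefore define real Schwartz functions $u,v$. They satisfy $g=(u-u_1)+(v-v_{\sqrt2})$, and every translation-invariant linear form vanishes on the right-hand side.
\end{proof}

\end{document}
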